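\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tX}{\widetilde{\X}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tF}{\widetilde{F}}
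\newcommand{\tK}{\widetilde{K}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cyc}{\mathrm{c}}
\newcommand{\Kinf}{K_{\infty,\infty}}

\title{Irregular growth of class numbers over metabelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-commutative Iwasawa theory, class numbers, false Tate extensions}
\subjclass[2020]{11R23 (primary), 11R29 (secondary)}

\begin{document}

\begin{abstract}
For every odd prime $p$ we construct a CM field and a family of $\Zp\rtimes\Zp$-extensions of it, parametrized by a $p$-adic disc. They all contain the cyclotomic $\Zp$-extension and are unramified outside one finite set of primes. The $p$-exponent of the class number of the $n$-th layer is a polynomial in $n$ and $p^n$ plus a sum $\sum_{4\le m\le n}\delta_mp^{m-3}$, with integers $\delta_m\ge0$, and the set of $m$ with $\delta_m\neq0$ can be prescribed arbitrarily. Hence neither Iwasawa's exact formula nor Monsky's asymptotic formula extends to finitely ramified non-commutative $p$-adic Lie extensions. Both fail for almost every member of the family.
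\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and notation}
Let $p$ be an odd prime, and let $\Kinf$ be a Galois extension of a number field $K$ with group $G=H\rtimes\Gamma$, where $H\cong\Gamma\cong\Zp$. For $0\le n,m\le\infty$, let $K_{n,m}$ be the fixed field of $H^{p^m}\rtimes\Gamma^{p^n}$. When $n$ and $m$ are finite, $p^{e_{n,m}}$ is the exact power of $p$ dividing its class number.

For an algebraic extension $L$ of $\QQ$, let $X(L)$ be the Galois group of its maximal unramified abelian pro-$p$ extension, and put $\X=X(\Kinf)$. The cyclotomic $\Zp$-extension of a number field $L$ is $L^\cyc$. We write $\Lambda(H)=\Zp[[H]]$, and $\ord_p$ for the valuation of $\overline{\QQ}_p$ with $\ord_p(p)=1$. Subgroups of pro-$p$ groups are always closed.

Our extensions will satisfy the following conditions, which imply all the hypotheses made in \cite{Lei} and \cite{LL}.
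\begin{enumerate}
\item[(A1)] The fixed field of $H$ is $K^\cyc$.
\item[(A2)] Only finitely many primes ramify in $\Kinf/K$.
\item[(A3)] The field $K$ has one prime above $p$, and it is totally ramified in $\Kinf$.
\item[(A4)] The module $\X$ is finitely generated over $\Lambda(H)$.
\end{enumerate}

\subsection{Main results}
In a $\Zp$-extension, the $p$-exponent of the class number of the $n$-th layer is eventually $\mu p^n+\lambda n+\nu$, by Iwasawa \cite{Iw}. Cuoco and Monsky \cite{CM} found the two leading terms for $\Zp^d$-extensions, and Monsky \cite[Theorem~3.13]{Mon} found the third. For $G\cong\Zp^2$ his theorem reads
\begin{equation}\label{eq:monsky}
e_{n,n}=\mu p^{2n}+\lambda np^n+\beta p^n+O(n).
\end{equation}
A basic question of non-commutative Iwasawa theory is whether class numbers are equally regular when $G$ is not abelian. Venjakob \cite[\S8]{Ven} predicted an asymptotic formula for the false Tate extension. Perbet \cite{Per} proved one, with a larger error term, for the class groups modulo $p^n$ in any finitely ramified uniform tower; see also \cite{Lim,Tat}. Formulae for the whole $p$-class group, with error $O(p^n)$ in dimension two, were given by Lei \cite{Lei} and by Liang and Lim \cite{LL}. The latter authors ask whether they can be refined as in \eqref{eq:monsky}.

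We show that no such refinement exists. The class numbers in a single tower can record an arbitrary set of integers.

\begin{thm}[Corollary~\ref{cor:digits} and Theorem~\ref{thm:main}]
There are a CM field $K$ of degree $2p^3$, a finite set $S$ of its primes, a disc $\cD=a_0+p\Zp$ and, for each $a\in\cD$, a $\Zp\rtimes\Zp$-extension of $K$ unramified outside $S$ and satisfying \textup{(A1)--(A4)}, such that for $n\gg0$
\[
e_{n,n}=(p-1)np^n+\Bigl(1+\frac{2p(p+1)}{p-1}\Bigr)p^n-2pn+\nu(a)+\sum_{m=4}^n\delta_m(a)\,p^{m-3}.
\]
Here $\nu(a)$ is a constant and the $\delta_m(a)$ are non-negative integers. The sets $E(a)=\{m\ge4:\delta_m(a)\ne0\}$ have the following properties.
\begin{enumerate}[(i)]
\item Every subset $E$ of $\{4,5,6,\dots\}$ equals $E(a)$ for some $a\in\cD$.
\item If $E$ contains no two consecutive integers, then $a$ can be chosen so that also $\delta_m(a)\le(p-1)^2$ for all $m$.
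\item For the Haar probability measure on $\cD$, the events $m\in E(a)$ are independent, each with probability $1/p$.
\end{enumerate}
\end{thm}

Thus irregular growth is the typical behaviour in this family.

\begin{thm}[Corollary~\ref{cor:noformula}]
For almost every $a\in\cD$, there are no real numbers $\mu,\lambda,\beta$ with
\[
e_{n,n}=\mu p^{2n}+\lambda np^n+\beta p^n+o(p^n),
\]
even if they are allowed to depend periodically on $n$. For some $a$, the sequence $e_{n,n}$ is $(p-1)np^n+O(p^n)$ and is not computable.
\end{thm}

The same integers $\delta_m(a)$ govern the non-Galois layers.

\begin{thm}[Theorem~\ref{thm:H}]
For fixed $a$ and $n$, there are constants $\lambda_n$ and $\nu_n$ such that for $m\gg0$
\[
e_{n,m}=\tfrac12(p-1)^2p^{n+2}m^2+\lambda_nm+\nu_n+p^n\sum_{l=4}^m\delta_l(a).
\]
\end{thm}

In our towers $\rank_{\Lambda(H)}\X=3p-1$. So these formulae also contradict \cite[Corollaries~3.4 and~5.3]{Lei} and the case $r=1$ of \cite[Theorem~3.2.1]{LL}. Remarks~\ref{rk:H} and~\ref{rk:nn} identify the steps of those proofs that fail.

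The proof has three parts. We first build a CM extension with group $\Zp^3\rtimes\Zp$ whose Iwasawa module is free of rank three over $\Zp[[\Zp^3]]$. This use of Kida's formula follows Hachimori and Sharifi \cite{HS}, and the description of the Galois action by linking numbers is modelled on Koch's presentations \cite{Koch}. Next, the contribution of the $m$-th layer is expressed through the eigenvalues of a power of a semilinear operator. Asvin~G \cite{Asv} studied such eigenvalues for towers of curves and proved that their characteristic polynomials converge. In our case one eigenvalue tends to $1$, and the class number depends on how fast it does so. The new step, Proposition~\ref{prop:variation}, shows that the leading coefficient of the logarithm of this eigenvalue is a non-constant affine function of one $p$-adic digit of $a$. Its slope is determined by the linking numbers, so finitely many primes give control of infinitely many layers. The role of the digits recalls \cite{FW}.

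Two questions remain open. We do not know whether $\delta_m(a)$ can be unbounded, so we do not exclude an estimate $e_{n,n}=\lambda np^n+O(p^n)$ with a suitable $\lambda$ under (A1)--(A4). Also, our extensions become Kummer extensions after adjoining $\mu_p$, but their radicands are $p$-adic combinations of $S$-units. We make no claim about an individual algebraic radicand, such as the one in Venjakob's field $\QQ(\mu_{p^\infty},\sqrt[p^\infty]{p})$.

\section{Preliminary results}

\subsection{Ramification groups}
Let $F$ be the subfield of degree $p^2$ of $\QQ(\mu_{p^3})$. Let $k_0$ be $\QQ(\sqrt{-p})$ if $p\ge5$ and $\QQ(\sqrt{-1})$ if $p=3$, and put $k=k_0F$. The field $k_0$ has one prime above $p$, and its class number is less than $p$ by Dirichlet's formula. By \cite[Theorem~10.4]{Was}, all layers of $F^\cyc/F$ and $k^\cyc/k$ have class number prime to $p$. In particular $X(k^\cyc)=0$. Note also that $\mu_p\not\subset k^\cyc$.

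Call a finite set $\Sigma=\{v_i\}$ of primes of $F$ \emph{good} if each $v_i$ splits in $k$ and has norm $q_i\equiv1+p^3\pmod{p^4}$, and if the map
\[
\cO_F^\times\longrightarrow\prod_i(\cO_F/v_i)^\times\otimes\Fp
\]
is onto. Fix a prime $\fv_i$ of $k$ above $v_i$. In the Galois group of the maximal pro-$p$ extension of $k$, choose a generator $\tau_i$ of an inertia group at $\fv_i$ and a Frobenius lift $\sigma_i$, so that
\begin{equation}\label{eq:tame}
\sigma_i\tau_i=\tau_i^{q_i}\sigma_i.
\end{equation}
We use the same letters for their restrictions to subfields. The cyclotomic character identifies $\Gal(F^\cyc/F)$ with $1+p^3\Zp$ and sends $\sigma_i$ to the generator $q_i$. So $v_i$ is inert in $F^\cyc$.

Let $F_\Sigma$ be the maximal pro-$p$ extension of $F$ unramified outside $p$ and $\Sigma$. It is totally real. Let $\tF$ be the maximal abelian extension of $F^\cyc$ in $F_\Sigma$, and put
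\[
\tK=k\tF,\qquad \tG=\Gal(\tK/k)=\Gal(\tF/F),\qquad \tH=\Gal(\tK/k^\cyc).
\]

\begin{lemma}\label{lem:real}
Let $\Sigma$ be good.
\begin{enumerate}[(i)]
\item The prime $p$ is totally ramified in $F_\Sigma$, and every finite extension of $F$ in $F_\Sigma$ has class number prime to $p$.
\item The $\tau_i$ form a $\Zp$-basis of $\tH$, and $\sigma_j$ acts on $\tH$ by raising to the power $q_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ray class number of $F$ modulo $\prod v_i$ is prime to $p$, since $\Sigma$ is good. So an inertia group at $p$ surjects onto the Frattini quotient of $\Gal(F_\Sigma/F)$, and is therefore the whole group. The Hilbert $p$-class field of a finite subextension lies in $F_\Sigma$, and (i) follows.

The maximal pro-$p$ extension of $\QQ$ unramified outside $p$ has procyclic Galois group, by Kronecker--Weber, so it is $F^\cyc$. Hence the $\tau_i$ generate $\tH$. For a layer $F'$ of $F^\cyc/F$, the group $\cO_{F'}^\times\otimes\Zp$ injects into the local units at $p$, by Brumer's theorem \cite{Bru}. By class field theory, $\prod_i(\cO_{F'}/v_i)^\times\otimes\Zp$ then injects into the abelianization of $\Gal(F_\Sigma/F')$. Letting $F'$ grow shows that the $\tau_i$ are independent. Finally, \eqref{eq:tame} shows that $\Gal(F^\cyc/F)=\langle\sigma_i\rangle$ acts on $\tau_i$ through the cyclotomic character.
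\end{proof}

The class number of $k$ is prime to $p$ and $(\cO_k^\times\otimes\Zp)^-=0$. So there is a unique homomorphism $\chi_j:\Gal(\overline{k}/k)\to\Fp$ that is unramified outside $v_j$, is negated by complex conjugation, and has $\chi_j(\tau_j)=1$. It vanishes on the Artin symbol of a principal ideal $(y)$ prime to $v_j$ if and only if $y/\bar y$ is a $p$-th power modulo $\fv_j$. Define the linking numbers
\[
c_{ij}=\chi_j(\sigma_i)\in\Fp.
\]

\subsection{The choice of three primes}

\begin{prop}\label{prop:primes}
There is a good set $\Sigma=\{v_1,v_2,v_3\}$, with choices of $\fv_i,\tau_i,\sigma_i$, such that
\[
c_{12}c_{21}c_{23}c_{32}\ne0,\qquad c_{13}=c_{31}=c_{33}=0,
\]
and such that, modulo $\tau_1$ and the Frattini subgroup of $\tG$,
\begin{equation}\label{eq:frob}
\sigma_2\equiv\sigma_1\tau_2^{\ell}\ \text{ for some }\ell\in\Fp,\qquad \sigma_3\equiv\sigma_1\tau_2^{-1}.
\end{equation}
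\end{prop}
\begin{proof}
We first explain how to add one prime to a good set $\Sigma'$ with at most two elements. For $v_j\in\Sigma'$, let $\phi_j:\Gal(\overline{F}/F)\to\Fp$ be a homomorphism unramified outside $p$ and $v_j$, with $\phi_j(\tau_j)=1$. It exists by Lemma~\ref{lem:real}(ii), and we may add to it any character of $\Gal(F^\cyc/F)$ with values in $\Fp$. Write $\fv_j^h=(y_j)$, where $h$ is the class number of $k$. As $\cO_F^\times$ has rank $p^2-1>2$, there is a unit $\varepsilon$ of $F$ that is not a $p$-th power but is a $p$-th power modulo each prime of $\Sigma'$.

Consider four elementary abelian $p$-extensions of $k'=k(\mu_p)=k(\mu_{p^3})$:
\begin{itemize}
\item the one generated by $\mu_{p^4}$ and the fields cut out by the $\phi_j$;
\item the one cut out by the $\chi_j$;
\item the one generated by a $p$-th root of $\varepsilon$;
\item the one generated by $p$-th roots of the $y_j/\bar y_j$.
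\end{itemize}
Within each, the listed generators are independent, as one sees from the ramification at the $v_j$. The group $\Gal(k'/F)$ acts on the four Galois groups through $1,\psi,\omega,\omega\psi$ respectively, where $\psi$ is the character of $k/F$ and $\omega$ is the Teichm\"uller character. These are distinct, because $\psi$ and $\omega$ are odd and $\mu_p\not\subset k$. So the four extensions are linearly disjoint over $k'$.

Apply Chebotarev's theorem to primes of $k'$ of degree one. We obtain a new prime $v_i$ for which $\Sigma'\cup\{v_i\}$ is good, by prescribing $q_i$ modulo $p^4$ and requiring that $\varepsilon$ is not a $p$-th power modulo $v_i$. At the same time, for each $v_j\in\Sigma'$, we can prescribe the values $\phi_j(\sigma_i)$ and $c_{ij}$, and whether or not $c_{ji}$ vanishes.

Now choose $v_3$ first. Multiply $\sigma_3$ by a power of $\tau_3$ to make $c_{33}=0$, and normalize $\phi_3$ by $\phi_3(\sigma_3)=0$. Next choose $v_2$ with $\phi_3(\sigma_2)=0$ and $c_{23}c_{32}\neq0$, and normalize $\phi_2$ by $\phi_2(\sigma_3)=0$. Finally choose $v_1$ with
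\[
\phi_3(\sigma_1)=0,\quad\phi_2(\sigma_1)=1,\quad c_{13}=c_{31}=0,\quad c_{12}c_{21}\ne0.
\]
The $q_i$ agree modulo $p^4$. So each $\sigma_1^{-1}\sigma_i$ is congruent to a product of powers of $\tau_2$ and $\tau_3$, and the exponents are its values under $\phi_2$ and $\phi_3$. This gives \eqref{eq:frob}.
\end{proof}

We fix such a set $\Sigma$ from now on. Put $\gamma=\sigma_1\in\tG$ and $q=q_1$, so that $\tG=\tH\rtimes\langle\gamma\rangle$.

\subsection{Algebraic structure of $X(\tK)$}
Let $\tX=X(\tK)=\Gal(\cN/\tK)$ and $\Y=\Gal(\cN/k)$. By Lemma~\ref{lem:real}(i), complex conjugation acts on $\tX$ by $-1$, and an inertia group at $p$ in $\Y$ maps isomorphically onto $\tG$. As in \cite[\S2.1]{Lei}, we use it to write $\Y=\tX\rtimes\tG$. The projection $z:\Y\to\tX$ satisfies
\[
z(gg')=z(g)+g\,z(g').
\]
Put $z_i=z(\tau_i)$. Let $R=\Lambda(\tH)=\Zp[[T_1,T_2,T_3]]$, where $T_i=\tau_i-1$.

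We use the following case of Kida's formula \cite{Kida}. Let $L/k^\cyc$ be a finite Galois $p$-extension with $L$ a CM field. Since $X(k^\cyc)=0$ and $\mu_p\not\subset k^\cyc$, the module $X(L)^-$ is finitely generated over $\Zp$ of rank $\sum_w(e(w)-1)$. Here $w$ runs over the primes of $L^+$ not above $p$ that split in $L$, and $e(w)$ is the ramification index over $F^\cyc$.

\begin{prop}\label{prop:free}
The $R$-module $\tX$ is free with basis $z_1,z_2,z_3$. Let $U\subset\tH$ be an open subgroup with fixed field $L$, and put $A=\tH/U$. Then restriction induces an isomorphism
\[
\bigoplus_{i=1}^3\bigl(\Zp[A]/(N_i)\bigr)z_i\xrightarrow{\ \sim\ }X(L),
\]
where $N_i$ is the sum of the elements of the subgroup $\langle\tau_i\rangle$ of $A$.
\end{prop}
\begin{proof}
The group $X(L)$ is the quotient of $(\tX\rtimes U)^{\mathrm{ab}}=\tX_U\times U$ by the inertia groups. The single prime of $L$ above $p$ has inertia group $U$, and the quotient map to $\tX_U$ is induced by $z$. Let $d_i$ be the order of $\tau_i$ in $A$. The group $A$ permutes the primes above $\fv_i$ transitively, so their inertia groups generate the $\Zp[A]$-submodule spanned by $z(\tau_i^{d_i})=N_iz_i$. The primes above $\bar\fv_i$ give the same submodule, since complex conjugation acts by $-1$. Therefore
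\[
X(L)=\tX_U\Big/\sum_i\Zp[A]N_iz_i.
\]
Take $U=\tH$. As $X(k^\cyc)=0$, Nakayama's lemma shows that the $z_i$ generate $\tX$ over $R$.

The map in the statement is thus well defined and onto. Its source is $\Zp$-free of rank $\sum_i(|A|-|A|/d_i)$. There are $|A|/d_i$ primes of $L^+$ above $v_i$, each with ramification index $d_i$, so Kida's formula gives the same rank for $X(L)$. Hence the map is an isomorphism.

If $\sum r_iz_i=0$ with $r_i\in R$, then $r_i$ maps into $(N_i)$ in every $\Zp[A]$. Hence $T_ir_i=0$ in $R$, and $r_i=0$.
\end{proof}

We need to know the action of $\gamma$ only to first order. Let $\fm$ be the maximal ideal of $R$, and put $\fn=(p,T_1)+\fm^2$.

\begin{prop}\label{prop:action}
There are $r_j\in R$ with $r_j\equiv c_{1j}\pmod\fm$, and $b\in\Fp$, such that
\begin{align*}
\gamma z_1&=(1+\tau_1+\dots+\tau_1^{q-1})z_1+(\tau_1^q-1)(r_1z_1+r_2z_2+r_3z_3),\\
\gamma z_2&\equiv z_2+T_2(c_{21}z_1+bz_2+c_{23}z_3)\pmod{\fn\tX},\\
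\gamma z_3&\equiv z_3+c_{32}T_3z_2+T_2z_3\pmod{\fn\tX}.
\end{align*}
\end{prop}
\begin{proof}
Applying $z$ to \eqref{eq:tame} gives
\begin{equation}\label{eq:fox}
\sigma_iz_i=(1+\tau_i+\dots+\tau_i^{q_i-1})z_i+(\tau_i^{q_i}-1)z(\sigma_i).
\end{equation}
The pro-$p$ inertia groups above $v_j$ inject into $\tG$. So $\chi_j$ is unramified over $\tK$ and factors through $\Y$. It vanishes on the inertia group $\tG$ at $p$, hence $\chi_j(g)=\chi_j(z(g))$ for $g\in\Y$. Moreover $\chi_j$ kills $\fm\tX$, and $\chi_j(z_i)$ is $1$ for $i=j$ and $0$ otherwise. Therefore
\[
z(\sigma_i)\equiv\sum_jc_{ij}z_j\pmod{\fm\tX}.
\]
With $i=1$, this and \eqref{eq:fox} give the first formula. In general they give
\[
(\sigma_i-1)z_i\equiv T_i\sum_jc_{ij}z_j\pmod{\fn\tX}.
\]
Each $\sigma_i$ generates $\tG/\tH$, so $\tG$ acts trivially on $\tX/\fm\tX$. It also acts trivially on $R/\fn$ by conjugation. Since $\fm^2\subset\fn$, the map $g\mapsto g-1$ is a homomorphism from $\tG$ to the additive group of endomorphisms of the $\Fp$-vector space $\tX/\fn\tX$, and it kills $\tau_1$. By \eqref{eq:frob}, on this space
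\[
\gamma-1=(\sigma_2-1)-\ell T_2=(\sigma_3-1)+T_2.
\]
The other two formulae follow, with $b=c_{22}-\ell$.
\end{proof}

\subsection{The family of extensions}
Since $c_{23}c_{32}\ne0$, we can choose $a_0\in\ZZ$ so that the matrix
\[
L_0=\begin{pmatrix}b&c_{23}\\a_0c_{32}&1\end{pmatrix}
\]
has irreducible characteristic polynomial over $\Fp$. Necessarily $p\nmid a_0$. Let $\cD=a_0+p\Zp$.

Let $K\subset\tK$ be the fixed field of $\langle\tau_1^p,\tau_2,\tau_3,\gamma\rangle$. It is a CM field of degree $2p^3$. For $a\in\cD$, let $\Kinf$ be the fixed field of the normal subgroup $\langle\tau_1^p,\tau_3\tau_2^{-a}\rangle$. Then
\[
G=H\rtimes\Gamma,\qquad H=\langle\tau_2\rangle,\qquad\Gamma=\langle\gamma\rangle,\qquad\gamma\tau_2\gamma^{-1}=\tau_2^q.
\]
This extension of $K$ is unramified outside the set $S$ of primes above $p$, $v_2$ and $v_3$. Put $M_m=X(K_{\infty,m})$.

\begin{corollary}\label{cor:family}
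Conditions \textup{(A1)--(A4)} hold, and $\X$ is free of rank $3p-1$ over $\Lambda(H)$. The module $M_m$ is free of rank $(3p-1)p^m-2p$ over $\Zp$, and
\begin{equation}\label{eq:det}
e_{n,m}=\ord_p\det\bigl(\gamma^{p^n}-1\mid M_m\bigr).
\end{equation}
\end{corollary}
\begin{proof}
Conditions (A1) and (A2) are clear, and (A3) follows from Lemma~\ref{lem:real}(i). Apply Proposition~\ref{prop:free} with
\[
A=A_m=\langle\tau_1\rangle\times\langle\tau_2\rangle\cong\ZZ/p\times\ZZ/p^m,\qquad\tau_3=\tau_2^a.
\]
This gives the structure of $M_m$. In the inverse limit over $m$ the ideals $(N_2)$ and $(N_3)$ vanish, so $\X\cong\Zp[\mu_p][[H]]\oplus\Zp[\ZZ/p][[H]]^{\oplus2}$. Finally, exactly one prime ramifies in the $\Zp$-extension $K_{\infty,m}/K_{0,m}$, and it is totally ramified. So the $p$-class group of $K_{n,m}$ is $M_m/(\gamma^{p^n}-1)M_m$, by \cite[Proposition~13.22]{Was}.
\end{proof}

\section{The action of $\Gamma$ at level $m$}\label{S:level}
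Fix $m\ge4$ and a primitive $p^m$-th root of unity $\zeta\in\overline{\QQ}_p$. Put
\[
\cO=\Zp[\zeta],\qquad x=\zeta-1,\qquad N=p^{m-3},\qquad\pi=\zeta^N-1.
\]
Then $\pi$ is a uniformizer of $\Zp[\mu_{p^3}]$ and $\pi\equiv x^N\pmod{x^{N+1}}$. Let $\gamma$ act on $\Qp(\zeta)$ by $\zeta\mapsto\zeta^q$. It generates the Galois group of $\Qp(\zeta)/\Qp(\mu_{p^3})$, which has order $N$. As $\gamma(x)\equiv x\pmod{x^3}$, we have
\begin{equation}\label{eq:wild}
\gamma(y)-y\in x^2y\cO\qquad\text{for all }y\in\Qp(\zeta).
\end{equation}
Let $\tr$ be $N^{-1}$ times the trace of this extension. We have $\tr(1)=1$ and $\tr(\zeta^j)=0$ for $0<j<N$. Hence
\begin{equation}\label{eq:trace}
\tr(\cO)=\Zp[\mu_{p^3}],\qquad\tr(x^{N-1})=1.
\end{equation}

For $a\in\cD$ and $\eta\in\mu_p$, let $\xi:R\to\cO$ send $(\tau_1,\tau_2,\tau_3)$ to $(\eta,\zeta,\zeta^a)$. This map commutes with $\gamma$, so $\gamma$ acts semilinearly on $V_\eta=\tX\otimes_{R,\xi}\cO$. These maps also give a decomposition $\Qp[A_m]=\Qp[A_{m-1}]\times\prod_\eta\Qp(\zeta)$. We have $\xi(N_2)=\xi(N_3)=0$, and $\xi(N_1)=0$ unless $\eta=1$. So Proposition~\ref{prop:free} gives a $\gamma$-equivariant isomorphism
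\begin{equation}\label{eq:decomp}
M_m\otimes\Qp\cong\Bigl(M_{m-1}\oplus V_1/\cO z_1\oplus\bigoplus_{\eta\ne1}V_\eta\Bigr)\otimes\Qp.
\end{equation}

Write $\bz$ for the column $(z_2,z_3)^t$ and put $\varpi=\eta-1$, so that $\varpi\in x^{p^2N}\cO$. By Proposition~\ref{prop:action}, in $V_\eta$ we have
\begin{equation}\label{eq:matrix}
\begin{aligned}
\gamma z_1&=z_1+\varpi(\alpha z_1+B\bz)&&\text{if }\eta\ne1,\\
\gamma\bz&=\bz+x(Cz_1+L\bz).
\end{aligned}
\end{equation}
Here $\alpha=\xi(r_1)$ and $B=(\xi(r_2),\xi(r_3))$. The column $C$ and the matrix $L$ have entries in $\cO$, and
\begin{equation}\label{eq:residues}
B\equiv(c_{12},0),\qquad C\equiv(c_{21},0)^t,\qquad L\equiv L_0\pmod x.
\end{equation}

\subsection{The eigenvalues of $\gamma^N$}
For a row $W\in\cO^2$ put $W^*=x\gamma(x^{-1}W)$. This is additive in $W$. By \eqref{eq:wild}, if $W\equiv0\pmod{x^j}$ then $W^*\equiv W\pmod{x^{j+2}}$.

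\begin{lemma}\label{lem:line}
Let $\eta\neq1$. There is a unique row $W\in\cO^2$ such that, with $f=\alpha+W^*C$,
\begin{equation}\label{eq:riccati}
B+W^*L+x^{-1}(W^*-W)=\varpi x^{-1}fW.
\end{equation}
We have $W\equiv-BL^{-1}\pmod x$, and $z'=z_1+\varpi x^{-1}W\bz$ satisfies $\gamma z'=(1+\varpi f)z'$.
\end{lemma}
\begin{proof}
The matrix $L$ is invertible over $\cO$, and \eqref{eq:riccati} can be written as
\[
W=\Bigl(-B-(W^*-W)(L+x^{-1})+\varpi x^{-1}(\alpha+W^*C)W\Bigr)L^{-1}.
\]
The right side is a contraction of $\cO^2$ and is congruent to $-BL^{-1}$ modulo $x$. This proves the assertions about $W$. By \eqref{eq:matrix},
\[
\gamma z'=(1+\varpi f)z_1+\varpi\bigl(B+x^{-1}W^*+W^*L\bigr)\bz,
\]
which equals $(1+\varpi f)z'$ by \eqref{eq:riccati}.
\end{proof}

In the series for $\varpi^{-1}\log(1+\varpi f)$, the coefficient $\pm\varpi^{j-1}/j$ of $f^j$ is divisible by $\varpi$ unless $j=1$ or $j=p$. As $\varpi^{p-1}/p\equiv-1\pmod\varpi$, we get
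\begin{equation}\label{eq:log}
\varpi^{-1}\log(1+\varpi f)\equiv f-f^p\pmod\varpi.
\end{equation}
We may therefore define
\begin{gather*}
\Theta_m(a,\eta)=\tr\bigl(\varpi^{-1}\log(1+\varpi f)\bigr)\in\Zp[\mu_{p^3}],\\
\delta_m(a)=\sum_{\eta\ne1}\ord_\pi\Theta_m(a,\eta).
\end{gather*}
For $\eta=1$ put $z'=z_1$. For every $\eta$, the line $\cO z'$ is stable under $\gamma$, and $Q_\eta=V_\eta/\cO z'$ is free over $\cO$ with basis $z_2,z_3$. The operator $\gamma^N$ is $\cO$-linear.

\begin{prop}\label{prop:eigen}
\begin{enumerate}[(i)]
\item For $\eta\ne1$ and $j\ge0$, the eigenvalue $\rho$ of $\gamma^N$ on $\cO z'$ satisfies
\[
\ord_p(\rho^{p^j}-1)=j+m-3+\frac1{p-1}+\ord_p\Theta_m(a,\eta).
\]
\item For every $\eta$, each of the two eigenvalues $\rho$ of $\gamma^N$ on $Q_\eta$ satisfies
\[
\ord_p(\rho-1)=\frac1{p^2(p-1)},\qquad\ord_p(\rho^{p^j}-1)=j-3+\frac p{p-1}\quad(j\ge3).
\]
\end{enumerate}
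\end{prop}
\begin{proof}
In (i), $\rho$ is the norm of $1+\varpi f$ to $\Qp(\mu_{p^3})$. So $\log\rho=N\varpi\,\Theta_m(a,\eta)$ and
\[
\rho\equiv1+N\varpi\tr(f)\equiv1\pmod{\varpi^2}.
\]
The logarithm is an isometry on $1+\varpi^2\cO$, which proves (i).

On $Q_\eta$ we have $\gamma\bz=(1+xL-\varpi CW)\bz$, the last term being absent if $\eta=1$. By \eqref{eq:wild}, for every row $w\in x^i\cO^2$,
\[
(\gamma-1)(w\bz)\equiv xwL\bz\pmod{x^{i+2}}.
\]
Since $\gamma^N-1\equiv(\gamma-1)^N\pmod p$, iteration gives
\[
(\gamma^N-1)\bz\equiv x^NL^N\bz\pmod{x^{N+1}}.
\]
The eigenvalues of $L_0$ lie outside $\Fp$, and so do those of $L_0^N$, because $N$ is a power of $p$. So $(\rho-1)/\pi$ is a unit whose residue is not in $\Fp$. For a root of unity $u$ of order $p^3$, the residue of $(u-1)/\pi$ is in $\Fp$. It follows that
\[
\ord_p(\rho-u)=\min\{\ord_p\pi,\ord_p(u-1)\}\qquad\text{for all }u\in\mu_{p^\infty}.
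\]
Summing over $u\in\mu_{p^j}$ gives $p^3\ord_p\pi+j-3$, as claimed.
\end{proof}

Class numbers are finite, so \eqref{eq:det} and \eqref{eq:decomp} show that $\rho\neq1$ in (i). Thus $\Theta_m(a,\eta)\neq0$, and $\delta_m(a)$ is a non-negative integer.

\subsection{Dependence on the digits of $a$}
Put
\[
s=-\frac{c_{12}c_{21}c_{23}c_{32}}{(\det L_0)^2}\in\Fp^\times.
\]

\begin{prop}\label{prop:variation}
Let $a\in\cD$, $t\in\Zp$, $P\in\{N,pN\}$ and $\eta,\eta'\in\mu_p\setminus\{1\}$. Then
\[
\Theta_m(a+tP,\eta')\equiv\Theta_m(a,\eta)+st\,\pi^{P/N-1}\pmod{\pi^{P/N}}.
\]
\end{prop}
\begin{proof}
In this proof, a prime marks an object attached to $(a+tP,\eta')$. We have
\[
\eta'\equiv\eta,\qquad\zeta^{a+tP}\equiv\zeta^a+tx^P\pmod{x^{P+1}}.
\]
So for $r\in R$, the difference $\xi'(r)-\xi(r)$ is congruent modulo $x^{P+1}$ to $tx^P$ times the coefficient of $T_3$ in $r$. This coefficient is divisible by $p$ if $r\in\fn$. Proposition~\ref{prop:action} therefore gives, modulo $x^P$,
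\[
\alpha'\equiv\alpha,\quad B'\equiv B,\quad C'\equiv C,\quad L'\equiv L+tx^{P-1}J,\qquad J=\begin{pmatrix}0&0\\c_{32}&0\end{pmatrix}.
\]
The right side of \eqref{eq:riccati} vanishes modulo $x^P$. Subtract the two instances of \eqref{eq:riccati} and put $D=W'-W$. This gives
\[
D^*L'+x^{-1}(D^*-D)\equiv-tx^{P-1}W^*J\pmod{x^P}.
\]
If $D\equiv0\pmod{x^j}$, the left side is congruent to $DL$ modulo $x^{j+1}$. Since $L$ is invertible, we deduce first that $D\equiv0\pmod{x^{P-1}}$. Then, using $W^*\equiv-BL^{-1}\pmod x$, we get
\[
D\equiv tx^{P-1}BL^{-1}JL^{-1}\pmod{x^P}.
\]
The first row of $L_0^{-1}$ is $(1,-c_{23})/\det L_0$. So \eqref{eq:residues} gives $BL^{-1}JL^{-1}C\equiv s\pmod x$, and
\[
f'-f\equiv DC\equiv st\,x^{P-1}\pmod{x^P}.
\]
As $P\ge p$, this implies $f'^p\equiv f^p\pmod{x^P}$. By \eqref{eq:log},
\[
\frac{\log(1+\varpi'f')}{\varpi'}-\frac{\log(1+\varpi f)}{\varpi}\equiv st\,x^{P-1}\equiv st\,\pi^{P/N-1}x^{N-1}\pmod{x^P}.
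\]
Now $x^P\cO=\pi^{P/N}\cO$, and the result follows on applying $\tr$ and using \eqref{eq:trace}.
\end{proof}

We now let $m$ vary, and write $E(a)=\{m\ge4:\delta_m(a)\neq0\}$.

\begin{corollary}\label{cor:digits}
\begin{enumerate}[(i)]
\item Every set $E\subset\{4,5,6,\dots\}$ equals $E(a)$ for some $a\in\cD$.
\item If $E$ contains no two consecutive integers, we may also require $\delta_m(a)\le(p-1)^2$ for all $m$.
\item For Haar-random $a\in\cD$, the events $m\in E(a)$ are independent and have probability $1/p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $a=a_0+\sum_{i\ge1}a_ip^i$ with $0\le a_i<p$ for $i\ge1$. Apply Proposition~\ref{prop:variation} with $P=N$. The residue of $\Theta_m(a,\eta)$ in $\Fp$ is independent of $\eta$ and has the form
\[
s\,a_{m-3}+(\text{a function of }a_1,\dots,a_{m-4}).
\]
It vanishes if and only if $m\in E(a)$. So once the earlier digits are fixed, exactly one value of $a_{m-3}$ puts $m$ in $E(a)$. This proves (i) and (iii).

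Now take $P=pN$. The class of $\Theta_m(a,\eta)$ modulo $\pi^p$ is independent of $\eta$ and depends only on $a_1,\dots,a_{m-2}$. Given the earlier digits, it vanishes for at most one value of $a_{m-2}$. Suppose that $m\in E$, so that $m+1\notin E$. The condition $m+1\notin E(a)$ excludes one value of $a_{m-2}$. Since $p\ge3$, we can avoid both values. Then $\ord_\pi\Theta_m(a,\eta)\le p-1$ for all $\eta\ne1$, which proves (ii).
\end{proof}

\section{Growth in the $H$-direction}

\begin{theorem}\label{thm:H}
Let $a\in\cD$. If $m\ge\max(4,n+3)$, then
\[
e_{n,m}-e_{n,m-1}=p^n\Bigl(p^2(p-1)^2(m-3)+p^2(p-1)+2p+\delta_m(a)\Bigr).
\]
In particular, for fixed $n$ there are constants $\lambda_n,\nu_n$ such that for $m\gg0$
\[
e_{n,m}=\tfrac12(p-1)^2p^{n+2}m^2+\lambda_nm+\nu_n+p^n\sum_{l=4}^m\delta_l(a).
\]
\end{theorem}
\begin{proof}
Let $V$ be a finite-dimensional $\Qp(\zeta)$-vector space with a semilinear action of $\gamma$. The operator $\gamma^{p^n}$ is linear over $\Qp(\mu_{p^{n+3}})$. After extending scalars from this field to $\Qp(\zeta)$, it permutes $N/p^n$ summands cyclically, and one of them is $V$. So the determinant of $1-\gamma^{p^n}$ over $\Qp(\mu_{p^{n+3}})$ equals that of $1-\gamma^N$ over $\Qp(\zeta)$. Hence
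\[
\ord_p{\det}_{\Qp}(\gamma^{p^n}-1\mid V)=p^{n+2}(p-1)\sum_\rho\ord_p(\rho-1),
\]
where $\rho$ runs over the eigenvalues of $\gamma^N$. Apply this to the new summands in \eqref{eq:decomp}, and use \eqref{eq:det}. There are $p-1$ eigenvalues of type (i) in Proposition~\ref{prop:eigen} and $2p$ of type (ii). Their valuations give the first formula, and summing over $m$ gives the second.
\end{proof}

\begin{remark}\label{rk:H}
If $E(a)$ is empty, the growth is exactly quadratic in $m$. By \cite[Corollary~3.4]{Lei} it would be $\mu_np^m+\lambda_nm+O(1)$. The proof there treats $\X/(\gamma^{p^n}-1)\X$ as a $\Lambda(H)$-module. When $G$ is not abelian, $(\gamma^{p^n}-1)\X$ need not be stable under $H$.
\end{remark}

\section{The growth of $e_{n,n}$}

\begin{theorem}\label{thm:main}
For each $a\in\cD$ there is a constant $\nu(a)$ such that for $n\gg0$
\[
e_{n,n}=(p-1)np^n+\Bigl(1+\frac{2p(p+1)}{p-1}\Bigr)p^n-2pn+\nu(a)+\sum_{m=4}^n\delta_m(a)\,p^{m-3}.
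\]
\end{theorem}
\begin{proof}
Let $4\le m\le n$. In the notation of \S\ref{S:level}, the operator $\gamma^{p^n}=(\gamma^N)^{p^{n-m+3}}$ is $\cO$-linear, and $\cO$ has rank $p^m-p^{m-1}$ over $\Zp$. By \eqref{eq:det}, \eqref{eq:decomp} and Proposition~\ref{prop:eigen} with $j=n-m+3$,
\begin{multline*}
e_{n,m}-e_{n,m-1}=(p^m-p^{m-1})\Bigl((p-1)n+1+2p(n-m)+\frac{2p^2}{p-1}\Bigr)\\+\delta_m(a)\,p^{m-3}.
\end{multline*}
We sum over $4\le m\le n$, using $\sum_m(p^m-p^{m-1})=p^n-p^3$ and
\[
\sum_{m=4}^n(p^m-p^{m-1})(n-m)=\frac{p^n-p^3}{p-1}-(n-3)p^3.
\]
Up to an additive constant, $e_{n,n}-e_{n,3}$ is therefore
\[
(p-1)np^n+\Bigl(1+\frac{2p(p+1)}{p-1}\Bigr)p^n-(3p-1)p^3n+\sum_{m=4}^n\delta_m(a)\,p^{m-3}.
\]
By Corollary~\ref{cor:family} and Iwasawa's formula for $K_{\infty,3}/K_{0,3}$, the quantity $e_{n,3}-\bigl((3p-1)p^3-2p\bigr)n$ is constant for $n\gg0$. Adding the two expressions proves the theorem.
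\end{proof}

\begin{corollary}\label{cor:noformula}
\begin{enumerate}[(i)]
\item If $E(a)$ and its complement are both infinite, there are no real numbers $\mu,\lambda,\beta$ with
\begin{equation}\label{eq:false}
e_{n,n}=\mu p^{2n}+\lambda np^n+\beta p^n+o(p^n).
\end{equation}
\item For almost every $a\in\cD$, there is no formula \eqref{eq:false} even with $\mu,\lambda,\beta$ periodic functions of $n$.
\item There is $a\in\cD$ such that $\bigl(e_{n,n}-(p-1)np^n\bigr)/p^n$ is bounded but has no limit, and such that the sequence $e_{n,n}$ is not computable.
\item The set of $a$ for which $e_{n,n}$ is eventually a polynomial in $n$ and $p^n$ is dense in $\cD$ and has measure zero.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that \eqref{eq:false} holds. Compute $e_{n,n}-e_{n-1,n-1}$ from it and from Theorem~\ref{thm:main}, and divide by $p^{n-3}$. This gives
\[
\delta_n(a)=\mu'p^n+\lambda'n+\beta'+o(1)
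\]
for some constants $\mu',\lambda',\beta'$. If $\delta_n(a)=0$ infinitely often, all three constants vanish. The integers $\delta_n(a)$ are then eventually zero. This proves (i).

By Corollary~\ref{cor:digits}(iii), for almost every $a$ both $E(a)$ and its complement meet every arithmetic progression in an infinite set. The same argument, applied along one progression, proves (ii).

For (iii), apply Corollary~\ref{cor:digits}(ii) to a non-computable set $E$ of even integers $\ge4$. Theorem~\ref{thm:main} gives boundedness, and (i) shows that there is no limit. For large $n$ the theorem also recovers $\delta_n(a)$ from $e_{n,n}-e_{n-1,n-1}$. So $E$ would be computable if the sequence $e_{n,n}$ were.

Finally, the proof of Corollary~\ref{cor:digits} shows that any finite string of digits can be continued so that $E(a)$ is finite. Then Theorem~\ref{thm:main} is a polynomial formula. Together with (ii), this proves (iv).
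\end{proof}

The field $K_{n,m}$ depends only on $a$ modulo $p^m$. By (iv), no finite layer of one of these towers determines whether its class numbers eventually follow a polynomial formula.

\begin{remark}\label{rk:nn}
If $E(a)$ is empty, then $e_{n,n}=(p-1)np^n+O(p^n)$. By \cite[Corollary~5.3]{Lei} and \cite[Theorem~3.2.1]{LL}, the coefficient would be $\rank_{\Lambda(H)}\X=3p-1$. The proof in \cite{Lei} uses the assertion, quoted there from \cite[Corollary~A.4]{DL}, that the irreducible factors of the characteristic polynomials of the $M_m$ have bounded degree. This fails in our towers. By Proposition~\ref{prop:eigen}(ii), $\gamma$ has an eigenvalue $u$ on $M_m$ with $\ord_p(u^N-1)=1/(p^2(p-1))$. Then $\ord_p(u-1)=1/(p^m-p^{m-1})$, so $u$ has degree at least $p^m-p^{m-1}$ over $\Qp$.
\end{remark}

\end{document}
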